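\documentclass[12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{Th}{Theorem}
\newtheorem{Lem}{Lemma}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\BB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\jt}{\langle\tau\rangle}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Global analysis of the autoresonance capture]
{Global asymptotic analysis of the autoresonance capture in oscillating systems with combined excitation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
{\small
\begin{quote}
\noindent{\bf Abstract.}
We classify all solutions of the model equations of autoresonance under simultaneous external and parametric chirped driving. The results hold for all initial data and all parameter values, including the bifurcation ones. Every solution is either bounded or phase locked, and we find its asymptotics. A locked solution is stable exactly when its limiting phase is a local minimum of an explicit potential. The asymptotic action and phase define an area-preserving homeomorphism of the whole basin of each stable mode onto the plane. The captured initial data in a disc of radius $R$ have area $A_*\sqrt R+o(1)$ with an explicit constant $A_*$. We determine the exact order of the remainder and the share of each mode.
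\end{quote}
}

\section*{Introduction}

A nonlinear oscillator can lock its phase to a weak drive with a slowly varying frequency and thereby reach a large amplitude. The mathematical theory of this effect, called autoresonance, is surveyed in~\cite{LK08}. For external driving, Kalyakin constructed and justified two-parameter families of growing and of bounded solutions~\cite{LK03,LK03J}. The model with both external and parametric driving is due to Sultanov~\cite{OS18}. He proved that a mode with limiting phase $\psi_0$ is asymptotically stable if $\PP'(\psi_0)>0$, where $\PP$ is defined in \eqref{PU} below, and he constructed a two-parameter family of solutions near it. Later he studied multiple roots of $\PP$~\cite{OS20} and a dissipative model~\cite{OS21}. These results describe neighbourhoods of particular solutions. They do not say whether other regimes exist, or how large the basins are. For a single drive, the leading term of the measure of captured trajectories was calculated by asymptotic methods by Kiselev~\cite{OK16,OK18}.

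Here we obtain the global picture for the model of~\cite{OS18}. Every unbounded solution locks to a root of $\PP$ (Theorem~\ref{T1}). The condition $\PP'(\psi_0)>0$ is replaced by a necessary and sufficient one, which reveals a stable mode at a triple root (Theorem~\ref{T3}). Theorems~\ref{T2}, \ref{T4} and~\ref{T5} give an exhaustive list of asymptotics, and show that the asymptotic parameters are global coordinates on the open basins. Theorem~\ref{T6} gives the area of each basin in a large disc, with an error that tends to zero.

Section~\ref{sec1} introduces the model and the known particular solutions. Phase locking is proved in section~\ref{sec2}, and stability is settled in section~\ref{sec3}. The two-parameter families are treated in section~\ref{sec4}, and the areas in section~\ref{sec5}.

\section{Problem statement}\label{sec1}

We study the system
\begin{gather}\label{MS}
\frac{d\rho}{d\tau}+\mu(\tau)\rho\sin(2\psi+\nu)=\sin\psi,\qquad
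\rho\Big[\frac{d\psi}{d\tau}-\rho^2+\lambda\tau+\mu(\tau)\cos(2\psi+\nu)\Big]=\cos\psi,
\end{gather}
where $\lambda>0$, $\nu\in[0,\pi)$, and $\mu\in C^\infty[0,\infty)$ has a termwise differentiable expansion $\mu\sim\sum_{k\ge0}\mu_k\tau^{-k-1/2}$ as $\tau\to\infty$. The case $\mu\equiv0$ is included. For $z=\rho e^{i\psi}$ the system reads
\[
z'=i\big[(|z|^2-\lambda\tau)z+1-\mu e^{-i\nu}\bar z\big].
\]
Since $|\rho'|\le1+|\mu|\rho$, all solutions exist for $\tau\ge0$. We label them by $z_0=z(0)\in\mathbb C$. With $I=\rho^2$ and $p=I-\lambda\tau$ we have $\psi'=H_I$ and $I'=-H_\psi$, where
\[
H=\frac{p^2}{2}+W,\qquad W(I,\psi,\tau)=2\sqrt I\cos\psi-\mu I\cos(2\psi+\nu).
\]
In particular, the flow preserves the area $|\cdot|$ in the $z$-plane. Put $\delta=\mu_0\sqrt\lambda$ and
\begin{gather}\label{PU}
\PP(x)=\delta\sin(2x+\nu)-\sin x,\qquad U(x)=2\cos x-\delta\cos(2x+\nu),\qquad U_*=\max U.
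\end{gather}
Then $U'=2\PP$, and $\PP$ has at most four roots modulo $2\pi$, counted with multiplicity. We write $m$ for the multiplicity of a root $\psi_0$. At a root $\PP''=-3\sin\psi_0$, and at a multiple root $\PP'''=-3\cos\psi_0$. Hence $m\le3$, and there are two triple roots: $(\delta,\nu,\psi_0)=(-1/2,0,\pi)$, a minimum of $U$, and $(1/2,0,0)$, a maximum.

We use one result about \eqref{MS} from the literature~\cite[Theorems 1 and 2]{OS20}. \emph{For every root $\psi_0$ and every real $\psi_1$ with $\PP^{(m)}(\psi_0)\psi_1^m/m!=-\sqrt\lambda/2$, there is a particular solution with constant-coefficient expansions}
\begin{gather}\label{part}
\rho_*\sim\sqrt{\lambda\tau}+\sum_{k\ge1}\rho_k\tau^{-k/(2m)},\qquad
\psi_*\sim\psi_0+\sum_{k\ge1}\psi_k\tau^{-k/(2m)}.
\end{gather}
There is one such $\psi_1$ if $m$ is odd. If $m=2$, there are two when $\PP''(\psi_0)<0$ and none otherwise. By \eqref{MS}, the series \eqref{part} can be differentiated.

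We call a solution \emph{captured} if it is unbounded. The initial data of bounded and of captured solutions form the sets $\BB_0$ and $\CC$. The \emph{basin} $\BB(\psi_0)\subset\CC$ consists of the data for which $\psi\to\psi_0$ modulo $2\pi$. Our aim is to describe these sets and all the corresponding solutions. We write $a\lesssim b$ if $a\le Cb$ with a constant $C>0$, and $a\asymp b$ if $a\lesssim b\lesssim a$. Time is assumed large unless stated otherwise.

\section{Capture into autoresonance}\label{sec2}

1. {\bf Motion far from the resonance}. Put $g=\sqrt{\lambda\tau}$ and $e=H-gU_*$. Since $|\sqrt I-g|\le|p|/g$ and $dH/d\tau=-\lambda p+W_\tau$, we have, uniformly in $z$,
\begin{gather}\label{e1}
e=\frac{p^2}{2}-g\big(U_*-U(\psi)\big)+\OO\Big(\frac{1+|p|}{\sqrt\tau}\Big),\qquad
e'=-\lambda p+\OO\Big(\frac{1+|p|}{\sqrt\tau}\Big).
\end{gather}
Fix $\sigma>0$. By \eqref{e1} there is $\tau_\sigma$ such that
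\begin{gather}\label{e2}
p^2\ge e,\qquad \sgn(p)\,(\sqrt e)'\le-\lambda/4\qquad\text{whenever } e\ge\sigma,\ \tau\ge\tau_\sigma.
\end{gather}
So the region $e\ge\sigma$ has two separate parts $G_\sigma^\pm$, in which $\pm p>0$. A solution leaves $G^+_\sigma$ in finite time and cannot enter it. A solution in $G^-_\sigma$ stays there, and eventually $|p|\gtrsim\tau$.

Let $\jt=1+\tau$. For all $\tau\ge0$ we have $|W|+\jt|W_\tau|\lesssim\jt^{1/2}+\jt^{-1/2}|p|$. If $|p|\ge M\jt^{1/4}$ with $M$ large, then $|W|\le p^2/4$, and $q=\sgn(p)\sqrt{2H}$ satisfies $q'=(-\lambda p+W_\tau)/q$. Hence
\begin{gather}\label{q}
|q-p|\lesssim\jt^{1/2}|p|^{-1}+\jt^{-1/2},\qquad |q'+\lambda|\lesssim\jt^{1/2}p^{-2}+\jt^{-3/2},
\end{gather}
with constants independent of $M$. When $|p|\gtrsim\tau$, this shows that $q+\lambda\tau$ converges, and so does $I=p+\lambda\tau$. As $\sigma$ is arbitrary, we obtain

\begin{Lem}\label{L1}
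If a solution meets $G^-_\sigma$ at a time $\tau\ge\tau_\sigma$ for some $\sigma>0$, then $\rho$ has a finite limit. Otherwise $\limsup e\le0$, $p=\OO(\tau^{1/4})$, and the solution is captured.
\end{Lem}

2. {\bf The resonance zone}. In the zone $|p|\le M\tau^{1/4}$, with any fixed $M$, we make the usual reduction to a perturbed pendulum (cf.~\cite{OK18}). Here $W=\OO(\tau^{1/2})$, and each derivative in $I$ or $\tau$ gains a factor $\tau^{-1}$. So $v=\psi'=p+W_I$ can replace $I$ as a variable, and
\[
v'=F(\psi,v,\tau)=-\lambda-(1+W_{II})W_\psi+vW_{I\psi}+W_{I\tau}.
\]
Since $\partial I/\partial v=(1+W_{II})^{-1}$ and $W_{II\tau}=0$, the largest terms of $F_v$ cancel:
\[
F_v=\frac{vW_{II\psi}-W_{III}W_\psi}{1+W_{II}}=\frac{v\sin\psi}{2g^3}+\OO(\tau^{-2}).
\]
This estimate can be differentiated in $\psi$. At $v=0$ we have $I=\lambda\tau+\OO(\tau^{-1/2})$ and $F=-\lambda-gU'(\psi)+\OO(\tau^{-1/2})$. There $I/\tau$ and $F/g$ are smooth functions of $\psi$ and $\tau^{-1/2}$ up to $\tau=\infty$.

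Put $t=\frac45\lambda^{1/4}\tau^{5/4}$, $x=\psi$ and $y=\dot x=v/\sqrt g$, where the dot means $d/dt$. Then
\begin{gather}\label{P}
\ddot x+\frac{\dot x}{5t}+f(x,t)=r(x,\dot x,t),
\end{gather}
where $f=-F(x,0,\tau)/g$ and, with a constant $\beta>0$,
\begin{gather}
f=U'(x)+\beta t^{-2/5}+f_1,\qquad \partial_x^i\partial_t^jf_1=\OO(t^{-4/5-j}),\label{f}\\
r(x,0,t)=0,\qquad r_y,\ r_{xy}=\OO(t^{-6/5}),\qquad r=\frac{y^2\sin x}{4g^3}+\OO(t^{-9/5}).\label{r}
\end{gather}
Thus along a solution $\ddot x+\gamma(t)\dot x+f=0$ with $\gamma=1/(5t)+\OO(t^{-6/5})$. With $E=y^2/2+U(x)$ we also have
\begin{gather}\label{area}
e=g(E-U_*)+\OO(\tau^{-1/4}),\qquad d\,{\rm Re}\,z\;d\,{\rm Im}\,z=\tfrac12\sqrt g\,\big(1+\OO(\tau^{-3/2})\big)\,dx\,dy.
\end{gather}
Finally, a direct calculation gives
\begin{gather}\label{star}
(e+\lambda\psi)'=\lambda W_I+W_\tau-g'U_*=-g'\big(U_*-U(\psi)\big)+\OO(\tau^{-5/4}).
\end{gather}
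By \eqref{e1}, these formulas apply as long as $e$ is bounded above by a fixed constant.

\begin{Lem}\label{L2}
There is $d>0$ such that the following holds for large $T$.

{\rm(a)} If $e(T)\le-2\pi\lambda-1$, the solution is captured.

{\rm(b)} If $U(c)=U_*$, $\psi(T)\in[c-d,c]$, $v(T)\le0$ and $|e(T)|\le\lambda d/2$, the solution is bounded.

\noindent Moreover, $\psi=\OO(1)$ for every captured solution.
\end{Lem}

\begin{proof}
(a) Take $c$ with $U(c)=U_*$ and $c<\psi(T)\le c+2\pi$. While $e\le0$ and $\psi\ge c$, formula \eqref{star} gives $e\le-1/2$. But $\psi=c$ implies $e\ge-o(1)$ by \eqref{area}. So $e\le-1/2$ forever.

(b) Choose $d$ so that $U'\ge0$ on $[c-2d,c]$ for each global maximum $c$. On this interval $v'\le-\lambda/2$, so $\psi$ reaches $c-2d$ in bounded time. Meanwhile $e+\lambda\psi$ changes by $\OO(T^{-1/2})$. At the end $e\ge\lambda d/4$ and $v<0$, so the solution is in $G^-_{\lambda d/4}$.

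A captured solution has $e=o(1)$ at the times when $U(\psi)=U_*$. By \eqref{star}, $e+\lambda\psi$ is bounded above, and hence so is $\psi$. By (b), at late times $\psi$ cannot reach a global maximum of $U$ from the right. So it is bounded below.
\end{proof}

3. {\bf Convergence of the phase}. Equations with vanishing friction and a fixed potential were studied by energy methods in~\cite{CEG09}. In \eqref{P} the potential also has a tilt of order $t^{-2/5}$, which is much larger than the friction. We must exclude solutions that follow a separatrix loop forever, with longer and longer pauses. The next lemma allows friction of either sign, because we shall apply it a second time after a rescaling.

\begin{Lem}\label{L3}
Let $V$ be real analytic and nonconstant, and let $0<\alpha<1$. Let $f$ be smooth, with $f(\cdot,t)\to V'$ in $C^1$ and $f_t=\OO(t^{-1-\alpha})$ on compact sets. Suppose that $x$ and $y=\dot x$ are bounded and
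\[
\ddot x+\gamma(t)\dot x+f(x,t)=\OO(t^{-2}),\qquad t\gamma(t)\to\gamma_0\ne0.
\]
Then $y^2/2+V(x)$ has a limit $E_\infty$. Let $[a,b]$ be the set of limit points of $x$. Assume that it contains at most one critical point $c$ of $V$ with $V(c)=E_\infty$. If $c$ exists, assume that either

{\rm(i)} $V''(c)\ne0$, or

{\rm(ii)} the equation is \eqref{P}, $V=U$, $\alpha=2/5$, and $c$ is a double root of $\PP$.

\noindent Then $a=b$.
\end{Lem}

\begin{proof}
The bounded function $y^2/2+\int_0^xf$ has derivative $-\gamma y^2+\OO(t^{-1-\alpha})$. Hence $\int^\infty y^2\,dt/t<\infty$ and $E_\infty$ exists.

Suppose that $a<b$. Then $V\le E_\infty$ on $[a,b]$, and $V(a)=V(b)=E_\infty$ because turning points accumulate at $a$ and $b$. The solution approaches the curve $\Gamma=\{y^2/2+V=E_\infty,\ a\le x\le b\}$. If $c$ does not exist, $\Gamma$ is a periodic orbit of $\ddot x+V'(x)=0$. Continuous dependence then gives $\int_t^{t+1}y^2\gtrsim1$, a contradiction. So $c$ exists and is not a local minimum, and $\Gamma$ consists of $(c,0)$ and one or two homoclinic orbits.

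Fix a small closed interval $\mathcal N$ centred at $c$. The function $x$ makes infinitely many excursions $(t_n,t_n')$ out of $\mathcal N$. By continuous dependence, each late excursion has bounded duration and $\int y^2dt\gtrsim1$ on it. Let $s(t)$ be the unique zero of $f(\cdot,t)$ in $\mathcal N$ at which $f_x<0$. Such a zero is absent only in case (ii) with $U'''(c)>0$, and then we put $s=c$. Define
\[
\Phi(x,t)=\int_{s(t)}^xf(\xi,t)\,d\xi,\qquad L=\sgn(\gamma_0)\Big(\frac{y^2}{2}+\Phi\Big).
\]
Then, with some $k>0$,
\begin{gather}\label{L}
L\to0,\qquad \dot L=-|\gamma|y^2+\OO(t^{-1-\alpha}),\qquad L(t_n)-L(t_n')\ge4k/t_n.
\end{gather}
Put $\theta=\alpha/2$ in case (i) and $\theta=1/3$ in case (ii).

\emph{Claim. Suppose that $T=t_n'$ and $L(T)\le-2k/T$, or that $T=t_{n+1}$ and $L(T)\ge2k/T$. Then $t_{n+1}-t_n'\lesssim|L(T)|^{-\theta}$, and consequently $L(t_{n+1})\le L(t_n')+o(1/T)$.}

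Fix $\theta'\in(\theta,\alpha)$, and let $\mathcal J$ be the part of $[t_n',t_{n+1}]$ within distance $T^{\theta'}$ of $T$. Put $\ell=|L(T)|/2\ge k/T$. By \eqref{L}, $L$ keeps its sign on $\mathcal J$ and $|L|\ge\ell$ there. It suffices to prove $|\mathcal J|\lesssim\ell^{-\theta}$, since then $|\mathcal J|=o(T^{\theta'})$ and $\mathcal J=[t_n',t_{n+1}]$.

In case (i) put $u=x-s(t)$. Then $u^2+y^2\gtrsim\ell\ge k/T$, and
\[
\frac{d}{dt}(uy)=y^2-uf+\OO\big((|u|+|y|)/T\big)\gtrsim u^2+y^2\gtrsim\ell+|uy|.
\]
Since $uy$ is bounded, $|\mathcal J|\lesssim\log(1/\ell)$.

In case (ii), on $\mathcal J$ we have $\ddot x=-f(x,t)+\OO(1/T)=-f(x,T)+\OO(1/T)$. We use the property
\begin{gather}\label{loj}
|\Phi|\lesssim|f|^{3/2},\qquad \sgn f=\sgn U'''(c).
\end{gather}
If $U'''(c)>0$, it holds throughout $\mathcal N$, because $f\asymp(x-c)^2+t^{-2/5}$. If $U'''(c)<0$, then $f$ has a second zero $s_-<s$, and $f/((x-s_-)(s-x))\asymp1$. So \eqref{loj} holds for $x>s$. It also holds where $\Phi>0$, since there $x<s_-$ and $\Phi\le\int_x^{s_-}|f|$.

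Let $L\le-\ell$ on $\mathcal J$. Then $\Phi\le-\ell$, so $x\neq s$. If $U'''(c)<0$, then $c=a$ and the solution enters $\mathcal N$ from the right, so $x>s$. Thus \eqref{loj} applies for either sign of $U'''(c)$. It gives $|\ddot x|\gtrsim\ell^{2/3}$, whence $|\mathcal J|\lesssim\ell^{-1/3}$.

Let $L\ge\ell$ on $\mathcal J$. When $|y|\le\sqrt\ell$ we have $\Phi\ge\ell/2$, so $\dot y$ has a fixed sign and $|\dot y|\gtrsim\ell^{2/3}$. These times therefore form at most one interval, of length $\OO(\ell^{-1/6})$. On each of the at most two remaining intervals, $x$ is monotone and $|y|>\sqrt\ell$. Since $|f_{xx}|\gtrsim1$, the set $\{x\in\mathcal N:|f(x,T)|\le\sqrt\ell\}$ has measure $\OO(\ell^{1/4})$ and at most two components. It is crossed in time $\OO(\ell^{-1/4})$. On each of its at most three complementary intervals $|\ddot x|\ge\sqrt\ell/2$, which again gives time $\OO(\ell^{-1/4})$. The claim is proved.

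Suppose that $L(t_n')\le-2k/t_n'$ for one large $n$. The claim and \eqref{L} give $L(t_{n+1}')\le L(t_n')$, and induction contradicts $L\to0$. So the inequality fails, and by \eqref{L} we have $L(t_n)\ge2k/t_n$ for all large $n$. Now the claim yields
\[
t_{n+1}-t_n\lesssim L(t_{n+1})^{-\theta}\lesssim t_{n+1}^\theta,\qquad L(t_n)-L(t_{n+1})\ge k/t_n.
\]
Hence $\Sigma_n=\sum_{j\ge n}1/t_j$ is finite, and $L(t_{n+1})\ge k\Sigma_{n+1}\gtrsim\Sigma_n$. Since $\theta<1$,
\[
\sum_n\frac{t_{n+1}-t_n}{t_n}\lesssim\sum_n\frac{\Sigma_n-\Sigma_{n+1}}{\Sigma_n^\theta}<\infty.
\]
This contradicts $t_n\to\infty$.
\end{proof}

Whenever $x$ converges in this setting, $y\to0$ because $\ddot x$ is bounded, and the limit of $x$ is a critical point of $V$.

\begin{Th}\label{T1}
For every solution of \eqref{MS}, either $\rho(\tau)$ has a finite limit, or there is a root $\psi_0$ of $\PP$ such that
\[
\rho(\tau)=\sqrt{\lambda\tau}+o(\tau^{-1/4}),\qquad \psi(\tau)=\psi_0+o(1),\qquad\tau\to\infty.
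\]
\end{Th}

\begin{proof}
By Lemmas~\ref{L1} and~\ref{L2}, it remains to show that a solution of \eqref{P} with bounded $x$ and $y$ converges. Suppose that $a<b$ in the notation of Lemma~\ref{L3}. Choose a late time $t_1$ such that $y(t_1)=0$ and $x>x_1=x(t_1)$ immediately after $t_1$. The function $G=y^2/2+\int_{x_1}^xf$ vanishes at $t_1$. By \eqref{f} we have $f_t<0$, so
\[
\dot G=-\gamma y^2+\int_{x_1}^xf_t\,d\xi<0\qquad\text{while }x>x_1.
\]
As $G\ge0$ at $x=x_1$, the solution never returns to $x_1$. Hence $E_\infty-U(x_1)=\lim G<0$, so $E_\infty<U_*$ and $b-a<2\pi$.

Thus a critical point in $[a,b]$ on the level $E_\infty$ is neither a global maximum nor a local minimum. Since $\PP$ has at most four roots, there is at most one such point, and it is a simple or a double root. Lemma~\ref{L3} gives a contradiction.
\end{proof}

\section{Stability analysis}\label{sec3}

Throughout this section $u=x-\psi_0$ and $U'(x)=\kappa u^m+\OO(u^{m+1})$, where $\kappa=2\PP^{(m)}(\psi_0)/m!$.

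\medskip
1. {\bf Lyapunov function}. Let $\psi_0$ be a local minimum of $U$, so that $m\in\{1,3\}$. Put $n=m+1$ and $\theta=2/(5(m+3))$. As in~\cite{OS18}, we correct the energy by a mixed term:
\[
\Lambda=\frac{y^2}{2}+\int_{\psi_0}^xf\,d\xi+\frac{\theta uy}{t}+Kt^{-2n/(5m)}.
\]
For a large constant $K$, Young's inequality gives $\Lambda\asymp y^2+u^n+t^{-2n/(5m)}$ in a fixed neighbourhood of $u=y=0$. There
\[
t\dot\Lambda=-\Big(\frac15-\theta\Big)y^2-\theta uU'(x)+\OO\big(t^{-1/5}y^2+t^{-2/5}|u|+t^{-2n/(5m)}\big).
\]
Here $1/5-\theta=n\theta/2$ and $uU'=n(U(x)-U(\psi_0))+\OO(|u|^{n+1})$. The last two error terms are $\OO(t^{-2/5}\Lambda^{1/n})$. So $Y=\Lambda^{m/n}$ satisfies
\begin{gather}\label{Y}
t\dot Y=-m\theta Y+\OO\big((t^{-1/5}+Y^{1/m})Y+t^{-2/5}\big),\qquad m\theta\in\{1/10,\,1/5\}.
\end{gather}
Hence there is $Y_0>0$ such that, if $Y(t_1)<Y_0$ at a large time $t_1$, then
\begin{gather}\label{dec}
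Y(t)\lesssim\big(Y(t_1)+t_1^{-2/5}\big)(t_1/t)^{1/20},\qquad t\ge t_1.
\end{gather}
Insert this into \eqref{Y}. For $Z=t^{m\theta}Y$ we get $|\dot Z|\le\phi(t)Z+Ct^{m\theta-7/5}$, where $\int_{t_1}^\infty\phi\lesssim1$. By Gronwall's inequality, $Z$ has a finite limit $Z_\infty$, and
\begin{gather}\label{Z}
Z_\infty\lesssim Z(t_1)+t_1^{m\theta-2/5},\qquad Z(t_1)\lesssim Z_\infty+t_1^{m\theta-2/5}.
\end{gather}
The constants in \eqref{dec} and \eqref{Z} depend neither on the solution nor on $t_1$.

\medskip
2. {\bf Comparison with the particular solutions}. Let $x_*=\psi_0+u_*$ be a particular solution \eqref{part}. Then $|u_*|\asymp t^{-2/(5m)}$ and $t\dot u_*/u_*\to-2/(5m)$.

\begin{Lem}\label{L4}
Let $x\to\psi_0$ be a captured solution, and put $w=x-x_*$.

{\rm(a)} Suppose that $\psi_0$ is a local maximum of $U$, or that $m=2$, $\psi_1>0$ and $w=o(u_*)$. Then $w,\dot w=\OO(t^{-N})$ for every $N$.

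{\rm(b)} Suppose that $\psi_0$ is the triple minimum and $w=\OO(u_*)$, or that $m=2$, $\psi_1<0$ and $w=o(u_*)$. If also $\dot w=\OO(|u_*|^{(m+1)/2})$, then $w\equiv0$.
\end{Lem}

\begin{proof}
By \eqref{r} and $\dot x_*=\OO(1/t)$,
\[
\ddot w+\tilde\gamma\dot w+f(x_*+w,t)-f(x_*,t)=\OO(t^{-11/5})w,\qquad\tilde\gamma=\frac1{5t}+\OO(t^{-6/5}).
\]

(a) This equation has the form $\ddot w+\tilde\gamma\dot w=Q(t)w$, where $Q$ is bounded and $Q\gtrsim|u_*|^{m-1}\gtrsim t^{-4/15}$. So $t^{-N}$ is a supersolution for large $t$. Since $w\to0$, the maximum principle gives $w=\OO(t^{-N})$. The equation then gives the same bound for $\dot w$.

(b) Put
\[
\Phi=\int_0^w\big[f(x_*+\xi,t)-f(x_*,t)\big]d\xi,\qquad\Phi_0=\kappa\int_0^w\big[(u_*+\xi)^m-u_*^m\big]d\xi.
\]
In the range considered, $\Phi_0\asymp|u_*|^{m-1}w^2$ and $\Phi_0$ is convex in $w$. Homogeneity and convexity give
$u_*\partial_{u_*}\Phi_0=(m+1)\Phi_0-w\partial_w\Phi_0\le m\Phi_0$. By \eqref{f}, $\Phi=(1+o(1))\Phi_0$ and
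\[
t\,\partial_t\Phi=-\frac{2}{5m}u_*\partial_{u_*}\Phi_0+o(\Phi_0)\ge-\Big(\frac25+o(1)\Big)\Phi.
\]
Let $G=\dot w^2/2+\Phi$. Since $|w\dot w|\lesssim t^{2/15}G$, we obtain $t\dot G\ge-(2/5+o(1))G$. So $t^{1/2}G$ is eventually nondecreasing. But $0\le G\lesssim|u_*|^{m+1}\lesssim t^{-8/15}$. Hence $G\equiv0$.
\end{proof}

\begin{Th}\label{T2}
Let $\psi_0$ be a root of $\PP$ that is not a local minimum of $U$. Then $|\BB(\psi_0)|=0$, and every solution with $z_0\in\BB(\psi_0)$ has one of the expansions \eqref{part}. If $m=2$ and $\PP''(\psi_0)>0$, the basin is empty. If $m=2$ and $\PP''(\psi_0)<0$, exactly one solution has the expansion with $\psi_1<0$.
\end{Th}

\begin{proof}
For a maximum, the expansion follows from Lemma~\ref{L4}(a). If $m=2$ and $\kappa>0$, then $\dot y\le-\beta t^{-2/5}/2$ near $\psi_0$, so no solution converges to $\psi_0$.

Let $m=2$ and $\kappa<0$. We first show that $B(t)=|u|^{1/2}+|y|^{1/3}$ is $\OO(t^{-1/10})$, by the standard doubling argument (cf.~\cite{PQS07}). Suppose that $T_j^{1/10}B(T_j)\to\infty$. Let $d_j(t)=T_j/2-|t-T_j|$, and let $t_j$ maximize $Bd_j$ on $[T_j/2,3T_j/2]$. Put $B_j=B(t_j)$. Then $B_j\ge B(T_j)$, $B_jd_j(t_j)\to\infty$, and $B\le2B_j$ for $|t-t_j|\le d_j(t_j)/2$. Also $B_j\to0$ and $B_j^{-4}t_j^{-2/5}\to0$. So a subsequence of $B_j^{-2}u(t_j+s/B_j)$ converges in $C^1_{\rm loc}$ to a nonzero bounded solution of $u_{ss}=|\kappa|u^2$ on $\mathbb R$. This is impossible, because a bounded convex function is constant.

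Put $X=t^{1/5}u$ and $s=\frac{10}9t^{9/10}$. We have shown that $X$ and $X_s$ are bounded. They satisfy
\[
X_{ss}+\hat\gamma X_s+\hat f(X,s)=\OO(s^{-2}),\qquad\hat\gamma=t^{1/10}\Big(\gamma-\frac1{2t}\Big),\qquad\hat f=t^{2/5}f(\psi_0+t^{-1/5}X,t).
\]
Here $s\hat\gamma\to-1/3$, $\hat f\to\kappa X^2+\beta$ and $\hat f_s=\OO(s^{-11/9})$. The limiting cubic potential has two nondegenerate critical points, on different levels. By Lemma~\ref{L3}, $X\to\pm\sqrt{\beta/|\kappa|}$. Thus $w=o(u_*)$ for one of the two particular solutions, and $\dot w=\OO(t^{-3/10})$. Lemma~\ref{L4} applies.

In all cases, $\BB(\psi_0)$ is covered by countably many sets of the form $\{|w|+|\dot w|\le1/t\text{ for all }t\ge T\}$. By \eqref{area} and conservation of area, each of them has area $\OO(t^{1/5-2})$ for every large $t$. So it has area zero.
\end{proof}

3. {\bf Stability criterion}. As in~\cite{OS18}, we measure the deviation between two solutions at large times by $\tau^{1/4}|\Delta\rho|+|\Delta\psi|$. The next theorem also holds without the weight $\tau^{1/4}$, with the same proof.

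\begin{Th}\label{T3}
If $\psi_0$ is a local minimum of $U$, then $\BB(\psi_0)$ is open and nonempty, and every solution starting in it is asymptotically stable. All other captured solutions are unstable.
\end{Th}

\begin{proof}
A solution tending to a minimum has $Y(t_1)<Y_0$ for large $t_1$, and so do all solutions with nearby initial data. By \eqref{dec}, they converge to $u=y=0$ uniformly. Together with continuous dependence on finite intervals and the existence of \eqref{part}, this proves the first statement.

Any other basin has area zero. Arbitrarily close to each of its points there are therefore data whose solutions, by Theorem~\ref{T1}, are bounded or lock to a different root.
\end{proof}

In particular, the mode at the triple minimum is asymptotically stable, although $\PP'(\psi_0)=0$. It is listed as unstable in \cite[Theorem 4]{OS20}, but the proof there concerns rescaled deviations, with $\psi-\psi_*$ multiplied by $\tau^{1/6}$. The two results are consistent: we shall see that $\psi-\psi_*$ oscillates with amplitude of exact order $\tau^{-1/12}$.

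\section{Asymptotic analysis}\label{sec4}

We use classical canonical averaging~\cite{AKN06}, in a form that gives both existence and completeness of a family of solutions. Let $h_0(\xi,\eta)$ be either a definite quadratic form on $D=\mathbb R^2$, or $\eta^2/2+k\xi^4$ with $k>0$ on $D=\mathbb R^2\setminus\{0\}$. Let $X_0(J,S)$ be the point $(\xi,\eta)$ with action $J$ and angle $S$, so that its level curve encloses the area $2\pi J$.

\begin{Lem}\label{L5}
Let $\varepsilon=\tau^{-1/l}$ with an integer $l\ge2$. Consider the system for $X=(\xi,\eta)$ with Hamiltonian $\varepsilon^{-2}h(X,\varepsilon)$. Suppose that $h\sim\sum_{j\ge0}\varepsilon^jh_j(X)$ on compact sets, with all $X$-derivatives, where the $h_j$ are polynomials. Then there are smooth functions $\bar h_j(J)$, with $\bar h_0=h_0$, such that every solution that eventually stays in a compact subset of $D$ has an expansion
\[
X(\tau)\sim\sum_{j\ge0}\varepsilon^jX_j(J,S),\qquad S=\varphi+\sum_{j=0}^{l+2}\bar h_j'(J)\int\tau^{(2-j)/l}d\tau.
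\]
Here $J$ and $\varphi$ are constants, the $X_j$ are $2\pi$-periodic in $S$, and the primitives are multiples of powers of $\tau$ or of $\log\tau$. These solutions form an open set, and the map taking a solution to $X_0(J,\varphi)$ is an area-preserving diffeomorphism of this set onto $D$.
\end{Lem}

\begin{proof}
Suppose that the terms of order less than $j$ depend on $J$ only. Let $\bar h_j$ be the mean of the term of order $j$ over the orbits of $h_0$. Its oscillating part is removed by the time-one map of a Hamiltonian $\varepsilon^j\chi_j$, where $\chi_j$ has zero mean and is found by integration along these orbits. The functions $\chi_j$ and $\bar h_j$ are smooth on $D$. In the quadratic case they are polynomials in $X$ and in $J$, respectively. The time dependence of the map changes $h$ only from the order $\varepsilon^{j+l+2}$ on. After $N\ge l+2$ steps the Hamiltonian is
\[
\sum_{j\le N}\varepsilon^{j-2}\bar h_j(J)+\varepsilon^{N-1}\mathcal R,
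\]
where $\mathcal R$ is bounded on compact subsets of $D$ with all its $X$-derivatives.

The flow of the sum is the twist map $\mathcal T_\tau:S\mapsto S+\sum_{j\le N}\bar h_j'(J)\int\tau^{(2-j)/l}d\tau$. It preserves $J$, and its derivatives of order $i$ are $\OO(\tau^{2i})$ on compact sets. Write the new variable as $\mathcal T_\tau(\tilde X)$. Then $\tilde X$ has the Hamiltonian $\varepsilon^{N-1}\mathcal R\circ\mathcal T_\tau$. For given $i\ge1$ and large $N$, this function is $\OO(\tau^{-3})$ in $C^{i+1}$ on compact sets. So in the time $1/\tau$ the vector field and its first $i$ space derivatives extend continuously to $1/\tau=0$.

Consequently, $\tilde X(\infty)\in D$ exists for each solution under consideration. Each point of $D$ is the limit for exactly one solution, and the correspondence is locally an area-preserving $C^i$ diffeomorphism. The averaging maps differ from the identity by $\OO(\varepsilon)$, and the terms of $\mathcal T_\tau$ with $j>l+2$ are multiples of $\varepsilon^{j-l-2}$. Therefore $\tilde X(\infty)=X_0(J,\varphi)$ does not depend on $N$. As $N$ grows, $\tilde X(\tau)-\tilde X(\infty)$ becomes smaller than any prescribed power of $\varepsilon$. Taylor's formula gives the expansion.
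\end{proof}

Let $\psi_0$ be a local minimum of $U$. If $m=1$, put $\varpi=1$ and $\mathsf s(S)=\sin S$. If $m=3$, put $\varpi=\pi/(2\mathbf K)$ and $\mathsf s(S)={\rm cn}(S/\varpi-\mathbf K)$, where the Jacobi function and the complete elliptic integral $\mathbf K$ have modulus $1/\sqrt2$. In both cases $\mathsf s$ has period $2\pi$ and amplitude $1$, and $\varpi^2\mathsf s''+\mathsf s^m=0$. Define
\[
\omega(a)=\varpi\Big(\frac{2\sqrt\lambda\,\PP^{(m)}(\psi_0)}{m!}\,a^{m-1}\Big)^{1/2},\qquad J(a)=\frac{2a^2\omega(a)}{(m+3)\varpi^2}.
\]

\begin{Th}\label{T4}
Let $\psi_0$ be a local minimum of $U$, and let $\varepsilon=\tau^{-1/(2m+6)}$. Every solution with $z_0\in\BB(\psi_0)$, except for the particular solution \eqref{part} when $m=3$, has the expansions
\begin{gather*}
\rho\sim\sqrt{\lambda\tau}+\tau^{-1/2}\sum_{j\ge1}R_j(S;a)\varepsilon^{j-2},\qquad\psi\sim\psi_0+\sum_{j\ge1}\Psi_j(S;a)\varepsilon^j,\\
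S=\varphi+\frac{m+3}{m+4}\,\omega(a)\tau^{\frac{m+4}{m+3}}+\sum_{j=1}^{m+3}c_j(a)\tau^{\frac j{m+3}}+c_0(a)\log\tau.
\end{gather*}
Here $a$ and $\varphi$ are constants, with $a\ge0$ if $m=1$ and $a>0$ if $m=3$. The coefficients are $2\pi$-periodic in $S$, with $\Psi_1=a\,\mathsf s(S)$ and $R_1=a\omega(a)\mathsf s'(S)/(2\sqrt\lambda)$.

Assign $a=0$ to the exceptional solution. Then $z_0\mapsto\sqrt{J(a)}\,e^{i\varphi}$ is an area-preserving homeomorphism of $\BB(\psi_0)$ onto $\mathbb C$. It is a diffeomorphism if $m=1$, and a diffeomorphism away from the exceptional point if $m=3$.
\end{Th}

\begin{proof}
Put $l=2m+6$, $\psi=\psi_0+\varepsilon\xi$ and $p=\eta/\varepsilon$. This change of variables is canonical. Up to a function of $\tau$, the new Hamiltonian is $H+\lambda\psi+\xi\eta/(l\tau)$. Since $\varepsilon^2g=\sqrt\lambda\,\varepsilon^{-n}$ and $I=\lambda\tau(1+\varepsilon^{l-1}\eta/\lambda)$, it has the form required in Lemma~\ref{L5}, with
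\[
h_0=\frac{\eta^2}{2}+\sqrt\lambda\,\kappa\,\frac{\xi^n}{n}.
\]
The orbits of $h_0$ are $\xi=a\,\mathsf s(S)$, $\eta=a\omega(a)\mathsf s'(S)$. They have frequency $\omega(a)$ and action $J(a)$. The series for $h$ is invariant under $(X,\varepsilon)\mapsto(-X,-\varepsilon)$, and averaging preserves this symmetry. Odd functions have zero mean, so $\bar h_j=0$ for odd $j$. This gives the stated form of $S$.

The solutions provided by Lemma~\ref{L5} clearly belong to the basin. Conversely, let $z_0\in\BB(\psi_0)$. As $t^\theta$ is proportional to $1/\varepsilon$, the quantities $Z^{n/m}$ and $\xi^n+\eta^2$ are comparable up to $o(1)$. Since $Z$ converges, $(\xi,\eta)$ is bounded. This settles the case $m=1$.

Let $m=3$. If $Z_\infty>0$, then $(\xi,\eta)$ stays in a compact subset of $D$, so Lemma~\ref{L5} applies and $Z_\infty\asymp a^3$. If $Z_\infty=0$, then \eqref{Z} gives $Y=\OO(t^{-2/5})$. This means $u=\OO(t^{-2/15})$ and $y=\OO(t^{-4/15})$, so by Lemma~\ref{L4}(b) the solution is the particular one. That solution indeed has $Z_\infty=0$. Hence the map is bijective. The first inequality in \eqref{Z}, with $t_1$ large, shows that it is continuous at the exceptional point. By invariance of domain it is a homeomorphism.
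\end{proof}

For $m=1$, the existence of a family of this form is Theorem 4 of~\cite{OS18}. What is new in that case is that the family exhausts the basin and parametrizes it bijectively. The bounded solutions admit the same description.

\begin{Th}\label{T5}
For every bounded solution there is $\zeta\in\mathbb C$ such that
\[
z(\tau)=\zeta\exp\big(i|\zeta|^2\tau-i\lambda\tau^2/2\big)+\OO(\tau^{-1/2}).
\]
The set $\BB_0$ is open, and $z_0\mapsto\zeta$ is an area-preserving diffeomorphism of $\BB_0$ onto $\mathbb C$.
\end{Th}

\begin{proof}
Apply Lemma~\ref{L5} with $l=2$ and $\eta+i\xi=\sqrt2\,z$. Up to a function of $\varepsilon$,
\[
h=-\lambda I+\varepsilon^2\big(I^2/2+2\,{\rm Re}\,z\big)-\varepsilon^3\mu_0\,{\rm Re}(e^{i\nu}z^2)+\OO(\varepsilon^5).
\]
So $\bar h_0=-\lambda J$, $\bar h_1=\bar h_3=0$ and $\bar h_2=J^2/2$. The averaging map of order $\varepsilon^2$ is a translation. At order $\varepsilon^4$ it produces a cubic form and a constant, so $\bar h_4'=0$.
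\end{proof}

\section{Area of the capture domains}\label{sec5}

Let $D_R=\{|z_0|\le R\}$, and put
\[
A(E)=\int_0^{2\pi}\sqrt{2\big(E-U(x)\big)_+}\,dx,\qquad A_*=A(U_*).
\]
For example, $A_*=8\sqrt2$ when $\delta=0$. Let $\Xi(R)=R^{-1/4}$ if $(\delta,\nu)=(1/2,0)$, and $\Xi(R)=R^{-1/2}\log R$ otherwise.

The potential $U$ has one or two local minima per period. If it has one, the corresponding basin coincides with $\CC$ up to a set of area zero, by Theorems~\ref{T1} and~\ref{T2}. If it has two, $\psi^{(1)}$ and $\psi^{(2)}$, then all roots of $\PP$ are simple. In that case let $U_\circ\le U_*$ be the smaller of the two locally maximal values. Let $A_j$ be the integral of $\sqrt{2(U_\circ-U)}$ over the component of $\{U<U_\circ\}$ containing $\psi^{(j)}$. Then $A_\circ=A(U_\circ)=A_1+A_2$.

\begin{Th}\label{T6}
There is $C>0$ such that, for all large $R$,
\[
C^{-1}\,\Xi(R)\le A_*\sqrt R-|\CC\cap D_R|\le C\,\Xi(R).
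\]
If $U$ has two local minima per period, then
\[
|\BB(\psi^{(j)})\cap D_R|=\frac{A_j}{A_1+A_2}\,A_*\sqrt R+\OO(R^{-1/2}\log R),\qquad j=1,2.
\]
\end{Th}

The ratio $A_j/(A_1+A_2)$ is the one suggested by the theory of separatrix crossing~\cite{AKN06,AN17}. We obtain it from conservation of area, without analysing the crossing itself.

\begin{proof}
\emph{Step 1: the time of arrival at the resonance.} Fix $\sigma\in(0,1]$. For large $|z_0|$, let $T_\sigma(z_0)$ be the first time at which $e=\sigma$. We show that
\begin{gather}\label{arr}
\lambda T_\sigma(z_0)=|z_0|^2+\OO(|z_0|^{1/2}).
\end{gather}
Take $M$ large. While $p\ge M\jt^{1/4}$, we have $e>1$ and, by \eqref{q}, $q'\le-\lambda/2+C\jt^{-3/2}$. So $p=M\jt^{1/4}$ at some first time $\bar\tau$, and $p\gtrsim(1+\bar\tau)^{1/4}+\bar\tau-\tau$ on $[0,\bar\tau]$. Integrating \eqref{q} and using $q(0)=|z_0|^2+\OO(1)$, we get $\lambda\bar\tau=|z_0|^2+\OO((1+\bar\tau)^{1/4})$. Since $e(\bar\tau)=\OO(\bar\tau^{1/2})$, estimate \eqref{e2} gives $T_\sigma-\bar\tau=\OO(\bar\tau^{1/4})$. This proves \eqref{arr}.

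\emph{Step 2: the total area.} Define $T_\pm$ by $\lambda T_\pm=R^2\pm C_\sigma\sqrt R$, with $C_\sigma$ large. For large $R$, formulas \eqref{e2}, \eqref{arr} and Lemmas~\ref{L1}, \ref{L2}(a) give
\begin{gather}\label{inc}
\{z_0:e(T_-)\le-2\pi\lambda-1\}\subset\CC\cap D_R\subset\{z_0:e(T_+)\le\sigma\}.
\end{gather}
By \eqref{area} and conservation of area, for fixed $b$,
\[
|\{z_0:e(T)\le b\}|=\sqrt g\,A\Big(U_*+\frac{b+o(1)}g\Big)+\OO(T^{-5/4}),\qquad g=g(T).
\]
As $s\to0$, the difference $|A(U_*+s)-A_*|$ is $\OO(|s|\log(1/|s|))$ if the global maxima are nondegenerate. It is $\OO(|s|^{3/4})$ at the triple maximum. Also $\sqrt{g(T_\pm)}=\sqrt R+\OO(1/R)$. So the first set in \eqref{inc} has area $A_*\sqrt R-\OO(\Xi(R))$. For large $R$, the last set has area at most $A_*\sqrt R+C\sigma^{3/4}\Xi(R)$, with $C$ independent of $\sigma$.

Let $c$ be a global maximum. The last set contains all data whose solutions satisfy, at time $T_+$,
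\[
c-d\le x\le c,\qquad y\le0,\qquad\lambda d/6\le g(U_*-E)\le\lambda d/3.
\]
None of them is captured, by Lemma~\ref{L2}(b). Where $U_*-U(x)\ge\lambda d/g$, this region has width $\asymp g^{-1}(U_*-U(x))^{-1/2}$ in $y$. Integrating in $x$, we see that these data have area $\gtrsim\Xi(R)$, with a constant independent of $\sigma$. Choosing $\sigma$ small proves the first statement.

\emph{Step 3: reduction for two wells.} Let $Q_j(T)$ be the set of data whose solutions lie, at time $T$, in the component of $\{E\le U_\circ-KT^{-1/2}\}$ containing $(\psi^{(j)},0)$. By \eqref{f}, while $x$ stays in a fixed bounded interval, $E$ cannot subsequently increase by more than $\OO(T^{-1/2})$. For large $K$ such solutions never leave the well, so $Q_j(T)\subset\BB(\psi^{(j)})$ by Theorem~\ref{T1}. By \eqref{area},
\[
|Q_j(T)|=A_j(\lambda T)^{1/4}+\OO(T^{-1/4}\log T).
\]
We shall prove that every $z_0\in Q_j(T)$ satisfies
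\begin{gather}\label{goal}
\sqrt{|z_0|}\le\frac{A_\circ}{A_*}(\lambda T)^{1/4}+CT^{-1/4}\log T.
\end{gather}
Choose $T$ so that the right-hand side equals $\sqrt R$. Then
\[
|\BB(\psi^{(j)})\cap D_R|\ge\frac{A_j}{A_\circ}A_*\sqrt R-\OO(R^{-1/2}\log R),\qquad j=1,2.
\]
By Step 2, the sum of the two areas is at most $A_*\sqrt R$. This gives the matching upper bounds.

In \eqref{goal} we may assume that $|z_0|$ is large. Let $t_a\le t_b$ be the values of $t$ at $\tau=T_1(z_0)$ and $\tau=T$, and put $\epsilon=t_b^{-2/5}$. By \eqref{arr}, it suffices to show that
\begin{gather}\label{adi}
\frac15\log\frac{t_b}{t_a}\ge\log\frac{A_*}{A_\circ}-\OO\Big(\epsilon\log\frac1\epsilon\Big).
\end{gather}
This is obvious if $t_b/t_a\ge(A_*/A_\circ)^5$. So we assume that $U_\circ<U_*$ and $t_a\asymp t_b$.

\emph{Step 4: proof of \eqref{adi}.} On $[t_a,t_b]$ we have $e\le1$, so \eqref{P} applies. Also $E(t_a)>U_*$ and $E(t_b)<U_\circ$. Between consecutive global maxima $c$ and $c+2\pi$, define
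\[
\hat E=\frac{y^2}2+U(c)+\int_c^xf(\xi,t)\,d\xi-\frac1{2g^3}\int_c^x\big(E-U(\xi)\big)\sin\xi\,d\xi.
\]
The derivative of the last term cancels the leading term of $ry$ given by \eqref{r}. Since $\dot E=\OO(\epsilon)$, we get
\begin{gather}\label{hat}
\hat E=E+\OO(\epsilon),\qquad\frac{d\hat E}{dt}=-\frac{y^2}{5t}+\OO\Big(\frac\epsilon t\Big).
\end{gather}

Let $y(t_k)=0$ and $E_k=\hat E(t_k)\in(U_\circ,U_*)$. Suppose that the distance $\Delta$ from $E_k$ to $\{U_\circ,U_*\}$ is at least $K_1\epsilon$, where $K_1$ is large. The number $A'(E_k)$ is the half-period of the unperturbed orbit. As the maxima are nondegenerate, $1\lesssim A'(E_k)\lesssim\log(2+1/\Delta)$ and $A''(E_k)=\OO(1/\Delta)$. We claim that the next zero $t_{k+1}$ of $y$ satisfies
\begin{gather}\label{swing}
t_{k+1}-t_k=A'(E_k)+\OO(\epsilon/\Delta),\qquad\int_{t_k}^{t_{k+1}}y^2dt=A(E_k)+\OO\big(\epsilon A'(E_k)\big).
\end{gather}

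By \eqref{hat}, $E=E_k+\OO(\epsilon)$ for a time $\log^2t_b$, which exceeds the duration found below. On the interval where $E_k-U(x)\ge\Delta/2$, we have $dt=|dx|/\sqrt{2(E_k-U)+\OO(\epsilon)}$. The time spent there differs from the unperturbed one by
\[
\OO(\epsilon)\int(E_k-U)^{-3/2}dx=\OO(\epsilon/\Delta).
\]
On the two end pieces $|U'|\gtrsim\sqrt\Delta$, and we use $|y|$ as the variable. It runs between $0$ and $\sqrt\Delta+\OO(\epsilon/\sqrt\Delta)$. For given $y$, both $x$ and $\dot y$ differ from their unperturbed values by $\OO(\epsilon/\sqrt\Delta)$. So $1/|\dot y|$ differs by $\OO(\epsilon\Delta^{-3/2})$, and the time again differs by $\OO(\epsilon/\Delta)$. Finally, $\int y^2dt=\int|y|\,|dx|$ lies between $A(E_k-C\epsilon)$ and $A(E_k+C\epsilon)$. This proves \eqref{swing}.

From \eqref{hat} and \eqref{swing} we get $E_k-E_{k+1}=\big(A(E_k)+\OO(\epsilon A'(E_k))\big)/(5t_k)\asymp1/t_k$. Hence
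\[
\log\frac{A(E_k)}{A(E_{k+1})}=\frac{A'(E_k)+\OO(\epsilon/\Delta)}{5t_k}=\frac15\log\frac{t_{k+1}}{t_k}+\OO\Big(\epsilon\,\frac{E_k-E_{k+1}}\Delta\Big).
\]
After $E$ first drops to $U_*-2K_1\epsilon$, the same estimates show that $y$ vanishes within time $\OO(\log t_b)$. Sum the last formula from that zero until $E_k<U_\circ+K_1\epsilon$. This happens before $t_b$, because $E>U_\circ$ during all these swings. The errors add up to $\OO(\epsilon\log(1/\epsilon))$, and the left-hand sides add up to $\log(A_*/A_\circ)+\OO(\epsilon\log(1/\epsilon))$. This gives \eqref{adi}.
\end{proof}

\section{Conclusion}

For all values of the parameters, the plane of initial data of \eqref{MS} consists of two or three open topological discs and a closed set of area zero. One disc carries the bounded solutions, and there is one more for each local minimum of $U$. On each disc the asymptotic action and phase are global area-preserving coordinates. The remaining solutions are unstable and have the power expansions \eqref{part}. No other regime occurs. Up to a vanishing error, the area of each capture basin in $D_R$ depends on the excitation only through $\delta$ and $\nu$.

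These results concern the averaged system \eqref{MS}, which approximates the underlying oscillator only on a finite time interval. We have not found a closed formula for the asymptotic parameters in terms of the initial data. The order of the remainder in Theorem~\ref{T6} is proved to be exact for the total captured area, but not for each of two basins separately.

\begin{thebibliography}{99}

\bibitem{LK08} L. A. Kalyakin, Asymptotic analysis of autoresonance models, Russian Math. Surveys 63 (2008), 791--857.

\bibitem{LK03} L. A. Kalyakin, Asymptotic behavior of solutions of equations of main resonance, Teoret. Mat. Fiz. 137 (2003), 142--152.

\bibitem{LK03J} L. A. Kalyakin, Justification of asymptotic expansions for the principal resonance equations, Proc. Steklov Inst. Math. (2003), suppl. 1, S108--S122.

\bibitem{OS18} O. Sultanov, Asymptotic analysis of the autoresonance capture in oscillating systems with combined excitation, arXiv:1804.08372.

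\bibitem{OS20} O. Sultanov, Bifurcations of autoresonant modes in oscillating systems with combined excitation, Stud. Appl. Math. 144 (2020), 213--241. Theorem numbers refer to arXiv:1907.07482.

\bibitem{OS21} O. A. Sultanov, Autoresonance in oscillating systems with combined excitation and weak dissipation, arXiv:2009.08254.

\bibitem{OK16} O. M. Kiselev, Asymptotic behaviour of measure for captured trajectories into parametric autoresonance, arXiv:1612.08426.

\bibitem{OK18} O. M. Kiselev, Emission of autoresonant trajectories and thresholds of resonant pumping, arXiv:1802.06717.

\bibitem{CEG09} A. Cabot, H. Engler, S. Gadat, On the long time behavior of second order differential equations with asymptotically small dissipation, Trans. Amer. Math. Soc. 361 (2009), 5983--6017.

\bibitem{PQS07} P. Pol\'a\v{c}ik, P. Quittner, Ph. Souplet, Singularity and decay estimates in superlinear problems via Liouville-type theorems, I, Duke Math. J. 139 (2007), 555--579.

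\bibitem{AKN06} V. I. Arnold, V. V. Kozlov, A. I. Neishtadt, Mathematical Aspects of Classical and Celestial Mechanics, 3rd ed., Springer, Berlin, 2006.

\bibitem{AN17} A. Neishtadt, Averaging method for systems with separatrix crossing, Nonlinearity 30 (2017), 2871--2917.

\end{thebibliography}

\end{document}
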